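\documentclass[3p,10pt]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\brI}{\mathbf{I}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bfG}{{\boldsymbol{G}}}
\newcommand{\bfu}{{\boldsymbol{u}}}
\newcommand{\bfv}{{\boldsymbol{v}}}
\newcommand{\bfw}{{\boldsymbol{w}}}
\newcommand{\bfx}{{\boldsymbol{x}}}
\newcommand{\bfy}{{\boldsymbol{y}}}
\newcommand{\bfone}{{\boldsymbol{1}}}
\newcommand{\bfzero}{{\boldsymbol{0}}}
\newcommand{\bfdelta}{\boldsymbol{\delta}}
\newcommand{\bfGamma}{\boldsymbol{\varGamma}}
\newcommand{\bfchi}{\boldsymbol{\chi}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bfPhi}{\boldsymbol{\varPhi}}
\newcommand{\bfpsi}{\boldsymbol{\psi}}
\newcommand{\bfPsi}{\boldsymbol{\varPsi}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
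\newcommand{\calV}{\mathcal{V}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\bin}{\operatorname{bin}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\abs}[1]{|{#1}|}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}
\title{Intersections of regular simplices in dual equiangular tight frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The regular simplices inside an equiangular tight frame (ETF) are indexed by a collection of sets called its binder. Fickus and Lake proved that a nonempty binder of a doubly transitive ETF is a balanced incomplete block design, and that the regular simplices in the dual (Naimark complement) are ovals of that design. We give a simpler proof. Tightness attaches an explicit linear dependence to each regular simplex, and the dependences of an ETF are orthogonal to those of its dual. Evaluating one inner product then shows that a simplex in the one and a simplex in the other share either zero or two indices. Neither triple products nor the theory of arcs is needed, and this intersection property holds for every ETF. The same dependence gives a short proof of their theorem that the binder of the dual of a symplectic ETF is the design of affine Lagrangian subspaces.
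\end{abstract}
\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\bfPhi=(\bfphi_n)_{n\in\calN}$ consist of $N$ unit vectors that span a real or complex Hilbert space of dimension $D<N$.
In compressed sensing one wants the largest modulus $\mu$ of an inner product of two of these vectors to be small,
because any linear dependence among them involves at least $1+1/\mu$ vectors~\cite{DonohoE03}.
Welch~\cite{Welch74} showed that $\mu^2\geq\frac{N-D}{D(N-1)}$,
and the sequences that attain this bound are the \textit{equiangular tight frames} (ETFs)~\cite{StrohmerH03}.
Fickus, Jasper, King and Mixon~\cite{FickusJKM18} showed that an ETF has a dependence on exactly $1+1/\mu$ vectors precisely when it contains a \textit{regular simplex},
and they named the collection of index sets of these simplices its \textit{binder}.

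Several known binders contain, or are, \textit{balanced incomplete block designs} (BIBDs)~\cite{FickusJKM18,FickusJMPW19,BodmannK20}.
Fickus and Lake~\cite{FickusL23} traced this to double transitivity, a property classified in~\cite{IversonM22,IversonM24,DempwolffK23}.
Their central result, Theorem~3.5 of~\cite{FickusL23}, has two parts:
a nonempty binder of a doubly transitive ETF is a BIBD,
and each member of the binder of the dual ETF is an \textit{oval} of that BIBD.
The first part is an instance of design-theoretic folklore, as King~\cite{King25} explains while extending it to $k$-homogeneous ETFs.
The only proof of the second part that we know of is the original one.
It characterizes regular simplices by their triple products, as in~\cite{FickusJKM18},
and compares signs to see that a simplex of the dual meets each block at most twice.
The Welch bound supplies the sizes of these sets.
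Finally, a first- and second-moment count in the BIBD, from Andriamanalimanana's theory of arcs~\cite{Andriamanalimanana79}, rules out intersections of size one.

In this paper, we replace these steps by a single inner product.
If a simplex $\calK$ of an ETF and a simplex $\calL$ of its dual share an index,
then expanding the two vectors with that index in their respective simplices gives dependences $\bfx$ and $\bfy$ with
\begin{equation*}
0=\ip{\bfx}{\bfy}=2-\#(\calK\cap\calL).
\end{equation*}
The ingredients have precedents.
The dependence of a simplex and the orthogonality of dual frames both appear in~\cite{FickusJKM18}.
Closest to our argument is a comment after Theorem~3.3 of~\cite{FickusL23},
where orthogonality is used to exclude intersections of size one in the case that both binders contain BIBDs.
Our contribution is to evaluate the inner product, which determines the intersection size outright and needs no design at all.
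For real ETFs, the conclusion corresponds to a classical fact from Delsarte's theory~\cite{Delsarte73}:
a clique and a coclique of a strongly regular graph that both attain their eigenvalue bounds have exactly one common vertex;
see Section~1.1 of~\cite{BrouwerV22}.

Section~2 fixes notation and derives the dependence from the definitions.
Section~3 proves the intersection property (Theorem~\ref{theorem.intersection}) and the theorem of Fickus and Lake (Theorem~\ref{theorem.main}).
Section~4 uses the same dependence to reprove their main application, Theorem~4.5 of~\cite{FickusL23},
which determines the binder of the dual of a symplectic ETF (Theorem~\ref{theorem.symplectic}).
Our proofs rely only on textbook linear algebra and finite fields.
We do not reprove the other binder computations of~\cite{FickusL23}, namely its Theorem~4.8 and its Section~5.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
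\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $\bbF$ is $\bbR$ or $\bbC$, inner products are linear in the second argument,
and $\calN$ is a set of size $N\geq2$.
We write $(\bfdelta_n)_{n\in\calN}$ for the standard basis of $\bbF^\calN$.
A sequence $\bfPhi=(\bfphi_n)_{n\in\calN}$ in a Hilbert space over $\bbF$ is identified with the linear map that sends $\bfdelta_n$ to $\bfphi_n$.
Thus $\bfPhi^*\bfPhi$ is its Gram matrix and $\ker(\bfPhi)$ is its space of linear dependences.
For $\calK\subseteq\calN$, put $\bfPhi_\calK:=(\bfphi_n)_{n\in\calK}$.

\subsection{Equiangular tight frames and their duals}

The sequence $\bfPhi$ is \textit{tight}, with constant $A>0$,
if $\sum_{m\in\calN}\ip{\bfphi_m}{\bfy}\bfphi_m=A\bfy$ for every $\bfy$ in its span.
Equivalently, $\frac1A\bfPhi^*\bfPhi$ is an orthogonal projection.
A tight sequence is an \textit{ETF} if its vectors have a common norm and the inner products of distinct vectors have a common nonzero modulus.
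We always scale an ETF so that
\begin{equation*}
\norm{\bfphi_n}^2=S\quad\text{for all }n,
\qquad
\abs{\ip{\bfphi_m}{\bfphi_n}}=1\quad\text{for all }m\neq n.
\end{equation*}
A \textit{dual} of $\bfPhi$ is a sequence $\bfPsi=(\bfpsi_n)_{n\in\calN}$ with $\bfPhi^*\bfPhi+\bfPsi^*\bfPsi=A\brI$.
Since $\frac1A\bfPsi^*\bfPsi$ is the complementary projection,
$\bfPsi$ is tight, the dimensions of the two spans add to $N$, and
\begin{equation}
\label{eq.orthogonal kernels}
\ker(\bfPhi)\perp\ker(\bfPsi).
\end{equation}
Reading off entries gives $\ip{\bfpsi_m}{\bfpsi_n}=-\ip{\bfphi_m}{\bfphi_n}$ for $m\neq n$, and $\norm{\bfpsi_n}^2=T:=A-S$.
A diagonal entry of $(\bfPhi^*\bfPhi)^2=A\bfPhi^*\bfPhi$ reads $S^2+N-1=AS$, and so
\begin{equation}
\label{eq.parameters}
A=S+T,
\qquad
ST=N-1.
\end{equation}
In particular, $\bfPsi$ is an ETF with the same scaling.

\subsection{Regular simplices}

A \textit{regular simplex} is an ETF whose number of vectors exceeds the dimension of its span by one.
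The \textit{binder} of an ETF $\bfPhi$ is
$\bin(\bfPhi):=\set{\calK\subseteq\calN:\bfPhi_\calK\text{ is a regular simplex}}$.
The following known fact, which is contained in Theorems~3.1 and~4.2 of~\cite{FickusJKM18}, is all that we need to know about its members.

\begin{lemma}
\label{lemma.dependence}
If $\bfPhi$ is an ETF and $n\in\calK\in\bin(\bfPhi)$, then $\#(\calK)=S+1$ and
\begin{equation*}
\bfdelta_n-\sum_{m\in\calK\backslash\set{n}}\ip{\bfphi_m}{\bfphi_n}\bfdelta_m\in\ker(\bfPhi).
\end{equation*}
\end{lemma}

\begin{proof}
The dual of $\bfPhi_\calK$ spans a line.
Its vectors have equal norms and unimodular inner products, so they are unit vectors.
Hence~\eqref{eq.parameters} applies to $\bfPhi_\calK$ with $1$ in place of $T$:
we have $\#(\calK)=S+1$, and $\bfPhi_\calK$ is tight with constant $S+1$.
Thus $(S+1)\bfphi_n=\sum_{m\in\calK}\ip{\bfphi_m}{\bfphi_n}\bfphi_m$, where the term with $m=n$ is $S\bfphi_n$.
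\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ovals in the binders of doubly transitive equiangular tight frames}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with the intersection property, which involves no symmetry.

\begin{theorem}
\label{theorem.intersection}
Let $\bfPhi$ be any ETF and let $\bfPsi$ be its dual.
If $\calK\in\bin(\bfPhi)$ and $\calL\in\bin(\bfPsi)$, then $\#(\calK\cap\calL)\in\set{0,2}$.
\end{theorem}

\begin{proof}
Suppose that $n\in\calK\cap\calL$.
Since $\ip{\bfpsi_m}{\bfpsi_n}=-\ip{\bfphi_m}{\bfphi_n}$ for $m\neq n$, Lemma~\ref{lemma.dependence} gives
\begin{equation*}
\bfx:=\bfdelta_n-\sum_{m\in\calK\backslash\set{n}}\ip{\bfphi_m}{\bfphi_n}\bfdelta_m\in\ker(\bfPhi),
\qquad
\bfy:=\bfdelta_n+\sum_{m\in\calL\backslash\set{n}}\ip{\bfphi_m}{\bfphi_n}\bfdelta_m\in\ker(\bfPsi).
\end{equation*}
By~\eqref{eq.orthogonal kernels},
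\begin{equation*}
0=\ip{\bfx}{\bfy}
=1-\sum_{m\in(\calK\cap\calL)\backslash\set{n}}\abs{\ip{\bfphi_m}{\bfphi_n}}^2
=2-\#(\calK\cap\calL).\qedhere
\end{equation*}
\end{proof}

Next we recall the terms in the theorem of Fickus and Lake.
A nonempty collection of $K$-element \textit{blocks} in a set of $V$ points, where $V\geq K\geq 2$, \textit{forms a BIBD}
if every two points lie together in the same number $\Lambda$ of blocks.
An \textit{oval} of it is a set of $\frac{V-1}{K-1}+1$ points that meets each block in zero or two points.
(This definition has weaker-looking equivalent forms; see Lemma~3.2 of~\cite{FickusL23}.
We verify both the size and the intersection condition, and so do not need the equivalence.)

\begin{definition}
A permutation $\sigma$ of $\calN$ is a \textit{symmetry} of $\bfPhi$ if there are unimodular scalars $(z_n)_{n\in\calN}$ with
$\ip{\bfphi_{\sigma(m)}}{\bfphi_{\sigma(n)}}=\overline{z_m}z_n\ip{\bfphi_m}{\bfphi_n}$ for all $m,n\in\calN$.
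An ETF is \textit{doubly transitive} if its symmetries act transitively on the ordered pairs of distinct indices.
\end{definition}

For any symmetry $\sigma$ and $\calK\subseteq\calN$,
the Gram matrices of $(\bfphi_{\sigma(n)})_{n\in\calK}$ and $\bfPhi_\calK$ are conjugate by a diagonal unitary matrix.
Tightness and rank are therefore preserved, and so $\sigma$ permutes the binder.

\begin{theorem}[Theorem~3.5 of~\cite{FickusL23}]
\label{theorem.main}
Let $\bfPhi$ be a doubly transitive ETF with dual $\bfPsi$.
If $\bin(\bfPhi)$ is nonempty, then it forms a BIBD on $\calN$, and each $\calL\in\bin(\bfPsi)$ is an oval of this BIBD.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma.dependence}, all members of $\bin(\bfPhi)$ have size $K=S+1$.
A symmetry $\sigma$ maps those that contain $\set{m,n}$ bijectively onto those that contain $\set{\sigma(m),\sigma(n)}$,
so by double transitivity they form a BIBD.
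Any $\calL\in\bin(\bfPsi)$ meets each block in zero or two points by Theorem~\ref{theorem.intersection},
and $\#(\calL)=T+1=\frac{N-1}{K-1}+1$ by Lemma~\ref{lemma.dependence} and~\eqref{eq.parameters}.
\end{proof}

The last sentence of this proof applies to any BIBD on $\calN$ whose blocks are drawn from $\bin(\bfPhi)$,
and so it also proves Theorem~3.3 of~\cite{FickusL23}.

\begin{remark}
One may instead define a doubly transitive ETF as a linearly dependent sequence of nonzero vectors of equal norm whose symmetries are doubly transitive.
By Lemma~1.1 of~\cite{IversonM22} this is the same notion, and we recall the reason.
The off-diagonal entries of $\bfG:=\bfPhi^*\bfPhi$ have a common modulus, which is nonzero because $\bfG$ is singular.
A symmetry multiplies the entries of $\bfG$ and $\bfG^2$ by the same factors $\overline{z_m}z_n$,
so $\bfG^2(m,n)/\bfG(m,n)$ has the same value $A$ for all $m\neq n$.
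Then $\bfG^2-A\bfG$ is both a scalar matrix and singular, so it is zero, and $\bfPhi$ is tight.
\end{remark}

\begin{remark}
\label{remark.sub-ETFs}
The proof of Theorem~\ref{theorem.intersection} is not limited to simplices.
Suppose that $\bfPhi_\calK$ and $\bfPsi_\calL$ are any ETFs, with $K$ and $L$ vectors, and that $n\in\calK\cap\calL$.
By~\eqref{eq.parameters}, they are tight with constants $S+\frac{K-1}{S}$ and $T+\frac{L-1}{T}$.
So $\bfx$ and $\bfy$ are again dependences once their coefficients of $\bfdelta_n$ are changed to $\frac{K-1}{S}$ and $\frac{L-1}{T}$.
Since $ST=N-1$, the equation $\ip{\bfx}{\bfy}=0$ becomes
\begin{equation}
\label{eq.general intersection}
\#(\calK\cap\calL)=1+\frac{(K-1)(L-1)}{N-1}.
\end{equation}
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lagrangian subspaces and the duals of symplectic equiangular tight frames}
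%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $P$ be prime, let $J\geq1$, and put $Q:=P^J$.
Let $\rmB$ be a \textit{symplectic} (nondegenerate, alternating, bilinear) form on a $2J$-dimensional space $\calV$ over $\bbF_P$.
For $\calL\subseteq\calV$, write $\calL^\perp:=\set{\bfu\in\calV:\rmB(\bfu,\bfv)=0\text{ for all }\bfv\in\calL}$.
The set $\calL$ is a \textit{Lagrangian subspace} if $\calL=\calL^\perp$, and its translates are then \textit{affine Lagrangian subspaces}.
We use two textbook facts~\cite{Taylor92}.
First, $\dim(\calL)+\dim(\calL^\perp)=2J$ for every subspace $\calL$,
so the Lagrangian subspaces are the subspaces of size $Q$ on which $\rmB$ vanishes.
Second, symplectic spaces of equal dimension over the same field are isometric.

Put $\omega:=\exp(\frac{2\pi\rmi}{P})$ and $\bfGamma(\bfu,\bfv):=\omega^{\rmB(\bfu,\bfv)}$.
The matrix $\bfGamma$ is self-adjoint with ones on its diagonal, and $\bfGamma^2=Q^2\brI$ by the orthogonality of characters.
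Hence $Q\brI+\bfGamma$ and $Q\brI-\bfGamma$ are the Gram matrices of dual ETFs:
the \textit{symplectic ETF} $\bfPhi$ and its dual $\bfPsi$.

For odd $P$ and $J\leq 2$, the design below was found by Bodmann and King~\cite{BodmannK20}.
The general proof in~\cite{FickusL23} combines triple products, a count of ordered bases, and the double transitivity of the affine symplectic group.
Here Lemma~\ref{lemma.dependence} yields the equation $\calL=\calL^\perp$ directly,
in the manner of the equality case of the Donoho--Stark uncertainty principle~\cite{DonohoS89}.
A standard recursion then gives the design property and its parameters together.
The affine plane is obtained by the classical field-trace construction, as in~\cite{FickusL23}.

\begin{theorem}[Theorem~4.5 of~\cite{FickusL23}]
\label{theorem.symplectic}
The members of $\bin(\bfPsi)$ are exactly the affine Lagrangian subspaces of $\calV$.
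They form a BIBD with $B$ blocks, $R$ of them through each point, where
\begin{equation*}
V=P^{2J},\quad
K=P^J,\quad
\Lambda=\prod_{j=1}^{J-1}(P^j+1),\quad
R=\prod_{j=1}^{J}(P^j+1),\quad
B=P^J\prod_{j=1}^{J}(P^j+1).
\end{equation*}
Among these blocks are the lines of an affine plane of order $P^J$ on $\calV$.
\end{theorem}

\begin{proof}
Since $\rmB(\bfu+\bfw,\bfv+\bfw)=\rmB(\bfu,\bfv)-\rmB(\bfw,\bfu)+\rmB(\bfw,\bfv)$,
translation by $\bfw$ is a symmetry of $\bfPsi$, with $z_\bfv=\omega^{\rmB(\bfw,\bfv)}$.
So to identify $\bin(\bfPsi)$ we need only consider sets $\calL$ that contain $\bfzero$.
If $\calL$ is Lagrangian, then the Gram matrix $Q\brI-\bfone\bfone^*$ of $\bfPsi_\calL$ is $Q$ times a projection of rank $Q-1$,
and so $\calL\in\bin(\bfPsi)$.
Conversely, let $\bfzero\in\calL\in\bin(\bfPsi)$.
We have $\norm{\bfpsi_\bfzero}^2=Q-1$ and $\ip{\bfpsi_\bfv}{\bfpsi_\bfzero}=-1$ for $\bfv\neq\bfzero$.
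Thus Lemma~\ref{lemma.dependence} says that $\#(\calL)=Q$ and that the indicator function $\bfchi_\calL$ lies in $\ker(\bfPsi)=\ker(Q\brI-\bfGamma)$:
\begin{equation*}
\sum_{\bfv\in\calL}\omega^{\rmB(\bfu,\bfv)}=Q\bfchi_\calL(\bfu),
\quad\forall\,\bfu\in\calV.
\end{equation*}
The left side is a sum of $Q$ unimodular numbers, so it equals $Q$ exactly when $\bfu\in\calL^\perp$.
The right side equals $Q$ exactly when $\bfu\in\calL$.
Hence $\calL=\calL^\perp$.

Let $R_J$ be the number of Lagrangian subspaces in dimension $2J$, with $R_0=1$.
Those that contain a given $\bfu\neq\bfzero$ lie in $\set{\bfu}^\perp$,
and correspond bijectively to the Lagrangian subspaces of the symplectic space $\set{\bfu}^\perp/\Span\set{\bfu}$, whose dimension is $2J-2$.
After translating, every two points of $\calV$ therefore lie in $\Lambda=R_{J-1}$ blocks, and every point lies in $R=R_J$ blocks.
Counting the pairs $(\bfu,\calL)$ with $\calL$ Lagrangian and $\bfzero\neq\bfu\in\calL$ gives $(Q^2-1)R_{J-1}=(Q-1)R_J$,
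that is, $R_J=(P^J+1)R_{J-1}$.
This yields $\Lambda$ and $R$, and $B=QR$ because each Lagrangian subspace has $Q$ cosets.

Finally, let $\tr:\bbF_Q\rightarrow\bbF_P$ be the field trace.
The form $\tr(x_1y_2-x_2y_1)$ on $\bbF_Q^2$ is symplectic over $\bbF_P$:
for $(x_1,x_2)\neq(0,0)$, the expression $x_1y_2-x_2y_1$ takes every value in $\bbF_Q$, and $\tr\neq0$.
We may thus identify $\calV$ with this space.
The form vanishes on each one-dimensional $\bbF_Q$-subspace, which has $Q$ elements and so is Lagrangian.
The cosets of these subspaces are the lines of the affine plane $\bbF_Q^2$.
\end{proof}

\begin{example}
For $P=2$ and $J\geq2$, quadrics give subsets $\calK$ of $\calV$ of size $K=2^{J-1}(2^J-1)$ for which $\bfPhi_\calK$ is an ETF~\cite{FickusIJK21}.
Here $K-1=(2^{J-1}-1)(2^J+1)$, $N-1=2^{2J}-1$, and the members of $\bin(\bfPsi)$ have size $L=2^J$.
By~\eqref{eq.general intersection}, an affine Lagrangian subspace either misses $\calK$ or has exactly $2^{J-1}$ points in it.
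This halving property is derived from the geometry of quadratic forms in the proof of Theorem~5.9 of~\cite{FickusL23}.
Remark~\ref{remark.sub-ETFs} shows that it comes from the same orthogonality as the oval property.
\end{example}

\end{document}
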